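\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bK}{\bm{K}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bm{\varepsilon}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}

\title{Undercoverage of optimization-based confidence intervals:\\
Refuting the Burrus conjecture by counting sign patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
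The Burrus conjecture asserts that a certain optimization-based interval for a linear functional has nominal coverage in every Gaussian linear model with nonnegative parameters.
Batlle, Patil, Stanley, Owhadi, and Kuusela disproved it with a three-dimensional example, and showed that an earlier two-dimensional candidate is not a counterexample.
We give a one-page proof of their theorem, for the same two examples.
For the counterexample, the inequality $2uv \le u^2+v^2$ and the symmetries of the noise bound the coverage directly.
Up to a second-order term, four sign patterns contribute at most $\frac14+\frac14+\frac14+\frac16=\frac{11}{12}$ of the nominal level.
The proof evaluates no integral and uses neither test inversion nor stochastic dominance.
It also identifies explicit confidence levels at which the example fails.
\end{abstract}

\section{Introduction}\label{sec:intro}

In inverse problems such as spectrum unfolding, the unknown quantities are intensities and cannot be negative.
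This knowledge can shorten confidence intervals considerably.
A convenient way to use it is to minimize and maximize the quantity of interest over all nonnegative parameters that fit the data well enough.
The statistical question is how much misfit to allow.

To be precise, we observe
\begin{equation}\label{eq:model}
\by = \bK\bx^* + \beps, \qquad \beps \sim \cN(\bzero,\bI_m), \qquad \bx^* \ge \bzero,
\end{equation}
where $\bK \in \RR^{m\times p}$ is known and vector inequalities are componentwise.
Given $\bh \in \RR^p$ and a confidence level $\gamma = 1-\alpha \in (0,1)$, the aim is an interval that contains $\bh^\top\bx^*$ with probability at least $\gamma$.
Throughout, $z = z_{\alpha/2} > 0$ is defined by
\[
\PP(|Z| \le z) = \gamma, \qquad Z \sim \cN(0,1).
\]

\subsection{The Burrus conjecture}

\citet{burrus} and \citet{rustburrus} proposed allowing a squared misfit of $z^2$ beyond that of the best nonnegative fit.
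With $s^2(\by) := \min_{\bx \ge \bzero}\|\by-\bK\bx\|_2^2$, their feasible set and interval are
\begin{equation}\label{eq:interval}
\begin{aligned}
\cD(\by) &:= \big\{\bx \ge \bzero : \|\by-\bK\bx\|_2^2 \le z^2+s^2(\by)\big\},\\
\cI(\by) &:= \Big[\inf_{\bx\in\cD(\by)}\bh^\top\bx,\ \sup_{\bx\in\cD(\by)}\bh^\top\bx\Big].
\end{aligned}
\end{equation}
The \emph{Burrus conjecture} states that every instance $(\bK,\bh,\bx^*)$ of \eqref{eq:model} satisfies
\begin{equation}\label{eq:conjecture}
\PP\big(\bh^\top\bx^* \in \cI(\by)\big) \ge \gamma \qquad \text{for all } \gamma \in (0,1).
\end{equation}
A \emph{counterexample} is an instance for which \eqref{eq:conjecture} fails.

\citet{rustoleary} published a proof of the conjecture.
\citet{tenorio} found an error in it and proposed a counterexample in two dimensions.
The question was settled by \citet{batlle}, who proved that this candidate satisfies \eqref{eq:conjecture} and that a three-dimensional instance does not.
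Their result is restated below as Theorem~\ref{thm:main}.

\subsection{Summary and outline}

This paper gives a simpler proof of that theorem. It has two parts.

\begin{itemize}
\item[(1)] \textbf{A bound on the feasible set.}
In Section~\ref{sec:feasible}, we show that when $\bK$ is the identity, $\cD(\by)$ lies in an $\ell_1$ ball of radius $\sqrt{k}\,z$.
Here $k$ counts only the coordinates of $\by$ that exceed $-z$.

\item[(2)] \textbf{Coverage from sign patterns.}
In Section~\ref{sec:refuting}, we deduce that the coverage in the three-dimensional example is at most $\frac{11}{12}\gamma+4\gamma^2$ when $z<1$.
This is below $\gamma$ for every $\gamma<1/48$.
The two-dimensional example takes one application of convexity.
\end{itemize}

The complete proofs are in Appendices~\ref{app:feasible} and~\ref{app:refuting}. They rely on no cited result.

\subsection{Other related work}

\paragraph{The original refutation.}
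\citet{batlle} first identify \eqref{eq:interval} with an inverted likelihood ratio test.
They then show that \eqref{eq:conjecture} is equivalent to stochastic dominance of the test statistic by $\chi^2_1$, and rule out dominance by showing that the statistic has mean greater than one.
To find the mean, they solve a quadratic program in closed form on four regions of $\RR^3$ and integrate over each region, obtaining $13/6$.
From this they subtract truncated Gaussian moments that sum to about $1.0753$.

The value $13/6 = 3-5/6$ can also be read off from the statistical dimension of a planar cone of angle $\pi/3$, in the sense of \citet{amelunxen}.
That shortcut leaves the other steps in place, and a comparison of means does not say which level fails.
The later papers of \citet{stanley} and \citet{batlle2} cite the original refutation, and we know of no other published proof of the theorem.

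Besides the statement, we owe two ideas to \citet{batlle}.
In two dimensions we use their comparison with $(y_1-y_2)^2/2$, which they verify by cases.
In three dimensions we use invariance of the noise under permutations and negation, which they apply to evaluate their integrals.
Our contribution is the direct bound on coverage, which replaces both the reduction to a mean and the computation of that mean.

\paragraph{Inference on the boundary.}
Splitting the sample space according to which constraints are active is a classical device.
It underlies the $\bar\chi^2$ distribution \citep{kudo} and the conditional tests of \citet{susko}.
It is also known that parameters on the boundary change the limiting law of the likelihood ratio \citep{selfliang}, and that ignoring this can be anticonservative \citep{sinha}.

\section{Bounding the feasible set}\label{sec:feasible}

Both examples have $\bK=\bI_p$, which we assume from now on.
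Write $t^+=\max(t,0)$ and $t^-=\max(-t,0)$, applied componentwise to vectors.
Since $\by=\by^+-\by^-$ and $\by^+$ is orthogonal to $\by^-$, we have
\[
\|\by-\bx\|_2^2 = \|\bx-\by^+\|_2^2 + 2\,\bx^\top\by^- + \|\by^-\|_2^2 .
\]
For $\bx\ge\bzero$ the first two terms are nonnegative, and both vanish at $\bx=\by^+$. Hence
\begin{equation}\label{eq:feasible}
s^2(\by)=\|\by^-\|_2^2
\qquad\text{and}\qquad
\cD(\by)=\big\{\bx\ge\bzero : \|\bx-\by^+\|_2^2+2\,\bx^\top\by^- \le z^2\big\}.
\end{equation}
This set is nonempty, compact, and convex, so $\cI(\by)=\{\bh^\top\bx : \bx\in\cD(\by)\}$.

The Cauchy--Schwarz inequality gives $\|\bx-\by^+\|_1\le\sqrt{p}\,z$ on $\cD(\by)$.
Because of the linear term in \eqref{eq:feasible}, sufficiently negative observations can be left out of the count.

\begin{lemma}[Radius of the feasible set]\label{lem:radius}
Suppose that exactly $k\ge1$ coordinates of $\by$ exceed $-z$.
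Then $\|\bx-\by^+\|_1\le\sqrt{k}\,z$ for every $\bx\in\cD(\by)$.
\end{lemma}

\begin{proof}[Proof sketch]
The quadratic term in \eqref{eq:feasible} controls these $k$ coordinates, and the linear term controls the others.
Appendix~\ref{app:feasible} gives the proof.
\end{proof}

\section{Refuting the conjecture by counting sign patterns}\label{sec:refuting}

We can now state the theorem of \citet[Section~4]{batlle}.
The explicit range of levels in part~(b) is an addition to their statement.

\begin{theorem}[Failure of the Burrus conjecture]\label{thm:main}
The Burrus conjecture is false. More precisely:
\begin{itemize}
\item[(a)] For every $a\ge0$, the instance
\[
\bK=\bI_2,\qquad \bh=(1,-1)^\top,\qquad \bx^*=(a,a)^\top
\]
satisfies \eqref{eq:conjecture}, and so is not a counterexample.
\item[(b)] The instance
\[
\bK=\bI_3,\qquad \bh=(1,1,-1)^\top,\qquad \bx^*=(0,0,1)^\top
\]
is a counterexample. Its coverage is less than $\gamma$ for every $\gamma\in(0,1/48)$.
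\end{itemize}
\end{theorem}

\subsection{Proof outline of Theorem~\ref{thm:main}}

Each part of the theorem follows from one lemma, as checked in Appendix~\ref{app:main}.

\begin{lemma}[Coverage in two dimensions]\label{lem:two}
Let $\bK=\bI_2$ and $\bh=(1,-1)^\top$. If $|y_1-y_2|\le\sqrt2\,z$, then $0\in\cI(\by)$.
\end{lemma}

\begin{proof}[Proof sketch]
By convexity, the point with both coordinates equal to $(y_1+y_2)^+/2$ is feasible.
Appendix~\ref{app:two} gives the proof.
\end{proof}

\begin{lemma}[Undercoverage in three dimensions]\label{lem:three}
Let $\bK=\bI_3$, $\bh=(1,1,-1)^\top$, and $\bx^*=(0,0,b)^\top$ with $b>z$. Then
\[
\PP\big(\bh^\top\bx^*\in\cI(\by)\big)\le\frac{11}{12}\,\gamma+4\gamma^2 .
\]
\end{lemma}

\begin{proof}[Proof sketch]
Outcomes with $|\eps_1|\le z$ or $|\eps_2|\le z$ contribute at most $4\gamma^2$.
For the remaining outcomes, split according to the signs of $(\eps_1,\eps_2)$.
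In each of the four cases, Lemma~\ref{lem:radius} shows that coverage confines $\beps$ to a slab of probability $\gamma$.
In three cases, the prescribed signs carry one quarter of the probability of the slab.
In the fourth, they force one of six equally likely sign patterns of $\beps$.
Appendix~\ref{app:three} gives the proof.
\end{proof}

\begin{remark}[A ray of counterexamples]
Since $z\to0$ as $\gamma\to0$, Lemma~\ref{lem:three} shows that $\bx^*=(0,0,b)^\top$ gives a counterexample for every $b>0$.
\end{remark}

\subsection{Failure at conventional levels}

The following observation is not needed for Theorem~\ref{thm:main}.
If the instance may be changed, failure at the usual levels follows from the classical one-sided testing problem of \citet{kudo}.
Take $\bK=\bI_p$, $\bh=(1,\dots,1)^\top$, and $\bx^*=\bzero$.
The only $\bx\ge\bzero$ with $\bh^\top\bx=0$ is $\bzero$.
By \eqref{eq:feasible}, the interval therefore covers exactly when $\|\beps^+\|_2^2\le z^2$.

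For $p=2$, conditioning on the signs of $\beps$ shows that the interval misses with probability
\[
\tfrac12\,\PP(\chi^2_1>z^2)+\tfrac14\,\PP(\chi^2_2>z^2)=\tfrac12\,\alpha+\tfrac14\,e^{-z^2/2}.
\]
At $\alpha=0.05$ we have $z<2$, so this exceeds $0.025+e^{-2}/4>0.058$.
As $p\to\infty$, the law of large numbers gives $\|\beps^+\|_2^2/p\to1/2$.
The coverage then tends to zero, even if $z^2$ is replaced by any other constant.

\section{Discussion}\label{sec:discussion}

The proof shows where the three-dimensional example loses coverage.
Conditioning on $\eps_1+\eps_2-\eps_3$ being small makes $\eps_1$ and $\eps_2$ negatively correlated.
They are then both positive with probability about $1/6$ rather than $1/4$, and the other three cases do not compensate.
Two questions lie outside the argument.

\begin{itemize}
\item \textbf{The full range of failing levels.}
We have not optimized the threshold $1/48$.
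The simulations of \citet{batlle} indicate that the instance in Theorem~\ref{thm:main}(b) also undercovers at $\gamma=0.68$.
This is not part of their theorem, and we do not prove it.

\item \textbf{General forward operators.}
The description \eqref{eq:feasible} uses $\bK=\bI_p$.
An analogous count over active sets might detect undercoverage for other operators.
\end{itemize}

\clearpage
\appendix

\section{Proofs in Section~\ref{sec:feasible}}\label{app:feasible}

\begin{proof}[Proof of Lemma~\ref{lem:radius}]
Put $d_i=|x_i-y_i^+|$ and $\tau=z/\sqrt{k}\le z$.
For the $k$ indices with $y_i>-z$, use $2\tau d_i\le d_i^2+\tau^2$.
For the others, $d_i=x_i$ and $\tau\le y_i^-$, so $2\tau d_i\le2x_iy_i^-$.
Summing and applying \eqref{eq:feasible} gives
\[
2\tau\,\|\bx-\by^+\|_1\le\|\bx-\by^+\|_2^2+2\,\bx^\top\by^-+k\tau^2\le2z^2 .
\]
Hence $\|\bx-\by^+\|_1\le z^2/\tau=\sqrt{k}\,z$.
\end{proof}

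\section{Proofs in Section~\ref{sec:refuting}}\label{app:refuting}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

In part~(a), $\bh^\top\bx^*=0$ and $y_1-y_2\sim\cN(0,2)$, so the hypothesis of Lemma~\ref{lem:two} holds with probability $\gamma$.
In part~(b), $\gamma<1/48$ implies $z<1$.
Lemma~\ref{lem:three} with $b=1$ then bounds the coverage by $\gamma\big(\frac{11}{12}+4\gamma\big)<\gamma$. \qed

\subsection{Proof of Lemma~\ref{lem:two}}\label{app:two}

Let $u=(y_1+y_2)/2$ and $\bx=(u^+,u^+)^\top$.
Since $t\mapsto(t^-)^2$ is convex,
\[
\|\by-\bx\|_2^2=\tfrac12(y_1-y_2)^2+2(u^-)^2\le z^2+(y_1^-)^2+(y_2^-)^2=z^2+s^2(\by).
\]
Thus $\bx\in\cD(\by)$, and $\bh^\top\bx=0$. \qed

\subsection{Proof of Lemma~\ref{lem:three}}\label{app:three}

Here $\by=(\eps_1,\eps_2,b+\eps_3)^\top$.
Suppose that the interval covers, so that some $\bx\in\cD(\by)$ has $\bh^\top\bx=-b$.
Then $x_3=b+x_1+x_2>z$, while $|x_3-y_3^+|\le z$ by \eqref{eq:feasible}.
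Hence $y_3>0$, and so $\bh^\top(\by^+-\bx)=\eps_1^++\eps_2^+-\eps_3$.
Since the entries of $\bh$ are $\pm1$, Lemma~\ref{lem:radius} gives
\begin{equation}\label{eq:necessary}
|\eps_1^++\eps_2^+-\eps_3|\le\sqrt{k}\,z,
\qquad k=1+\mathbf{1}\{\eps_1>-z\}+\mathbf{1}\{\eps_2>-z\}.
\end{equation}
It remains to bound the probability of \eqref{eq:necessary}.

\paragraph{Case of $\min(|\eps_1|,|\eps_2|)\le z$.}
This case has probability at most $2\gamma$.
Given $(\eps_1,\eps_2)$, condition \eqref{eq:necessary} places $\eps_3$ in an interval of length at most $2\sqrt3\,z<4z$.
Each half of that interval has probability at most $\gamma$, because $[-z,z]$ has the largest standard normal probability among intervals of length $2z$.
This case therefore contributes at most $4\gamma^2$.

\paragraph{Case of $\min(|\eps_1|,|\eps_2|)>z$.}
Now \eqref{eq:necessary} implies one of four events:
\[
\begin{array}{lll}
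E_1: & \eps_1<0,\ \eps_2<0, & |\eps_3|\le z;\\[3pt]
E_2: & \eps_1>0,\ \eps_2<0, & |\eps_1-\eps_3|\le\sqrt2\,z;\\[3pt]
E_3: & \eps_1<0,\ \eps_2>0, & |\eps_2-\eps_3|\le\sqrt2\,z;\\[3pt]
E_4: & \eps_1>0,\ \eps_2>0,\ \eps_3>0,\quad & |\eps_1+\eps_2-\eps_3|\le\sqrt3\,z.
\end{array}
\]
The extra sign in $E_4$ holds because $\eps_3\ge\eps_1+\eps_2-\sqrt3\,z>(2-\sqrt3)z$.

Each slab in the right-hand column has probability $\gamma$ and is invariant under $\beps\mapsto-\beps$.
Independence gives $\PP(E_1)=\gamma/4$.
For $E_2$, requiring $\eps_1>0$ halves the probability of the slab by this invariance, and requiring $\eps_2<0$ halves it again by independence.
So $\PP(E_2)=\gamma/4$, and likewise $\PP(E_3)=\gamma/4$.

The last slab is also invariant under permutations of the independent standard normal variables $\eps_1,\eps_2,-\eps_3$.
Permutations and negation act transitively on the six sign patterns of this triple other than $(+,+,+)$ and $(-,-,-)$.
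These six patterns are therefore equally likely within the slab.
The event $E_4$ corresponds to $(+,+,-)$, so $\PP(E_4)\le\gamma/6$.

Adding the two cases, the coverage is at most
\[
4\gamma^2+\Big(\frac14+\frac14+\frac14+\frac16\Big)\gamma=\frac{11}{12}\,\gamma+4\gamma^2,
\]
as claimed. \qed

\end{document}
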